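\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\title{A $(3/2+\eps)$-Approximation for Temporary Tasks Assignment\\
on Any Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In offline temporary tasks assignment, $n$ weighted jobs with fixed time
intervals are placed on $r$ identical machines so that the peak load is as
small as possible. Approximation schemes exist for fixed $r$. When $r$ is
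part of the input, ratios below $3/2$ are NP-hard, and the best known
ratio has been the $2-1/r$ of list scheduling. We give a deterministic
$(3/2+\eps)$-approximation. For fixed $\eps$ and input length $N$, it
always runs in time $N^{O(\log\log N)}$, and it is polynomial unless $r$
lies between $\log n/\log\log n$ and $O(\log n)$. For every $r$ we also
obtain, in polynomial time, a $(7/4+\eps)$-approximation and an assignment
to $(1+\eps)r$ machines whose peak is within $1+\eps$ of the optimum for
$r$ machines. The last result is an approximation scheme for temporal bin
packing with slightly enlarged bins.
\end{abstract}

\section{Introduction}\label{sec:introduction}
In \emph{offline temporary tasks assignment}, each of $n$ jobs has a weight
and a time interval, and it must spend that interval on one of $r$
identical machines. The goal is to minimize the \emph{peak}, the largest
total weight that a machine carries at one time. We write $\OPT$ for the
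optimum and $N$ for the binary input length.

For fixed $r$, Azar, Regev, Sgall, and Woeginger (ARSW)~\cite{ARSW} gave a
polynomial-time approximation scheme. Hwang~\cite[Theorem~6.2]{Hwang}
recently gave a $(1+\eps)$-approximation in time
$2^{O((r/\eps)^2\log(2r)\log(2r/\eps))}N^{O(1)}$. For variable $r$, ARSW
proved that every ratio below $3/2$ is NP-hard. To our knowledge, the best
upper bound has remained the ratio $2-1/r$ of Graham's list
scheduling~\cite{Graham}, which does not even look at departure times. We
show that the lower bound gives the right constant.

\begin{theorem}\label{thm:main}
For every rational $0<\eps\le1$ there is a constant $C$ and a deterministic
$(3/2+\eps)$-approximation for offline temporary tasks assignment on any
number $r$ of identical machines. Its running time is $f(1/\eps)N^{O(1)}$,
with $f$ computable, if $r\ge C\log n$, and $r^{O(r)}N^{O(1)}$ otherwise.
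\end{theorem}

The hardness of ARSW persists for $r\ge n/2$
(Appendix~\ref{app:hardness}). For many machines, the polynomial-time
approximation threshold is therefore exactly $3/2$ unless P${}={}$NP. For
fixed $\eps$, the running time is polynomial except in the range
$\log n/\log\log n<r<C\log n$, where we only obtain $N^{O(\log\log N)}$. In
particular, no constant ratio above $3/2$ is NP-hard unless NP has
algorithms with that running time. Our second theorem has no exceptional
range.

\begin{theorem}\label{thm:poly}
For every $r$ and every rational $0<\eps\le1$, one can compute
deterministically in time $f(1/\eps)N^{O(1)}$
\begin{itemize}
\item[(a)] an assignment to $\floor{(1+\eps)r}$ machines of peak at most
$(1+\eps)\OPT$, where $\OPT$ refers to $r$ machines, and
\item[(b)] an assignment to $r$ machines of peak at most $(7/4+\eps)\OPT$.
\end{itemize}
\end{theorem}

Minimizing the number of machines under a given capacity is known as
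temporal bin packing, or as Round-UFP with uniform capacities. Trying all
$r$ in part~(a) gives a $(1+\eps)$-approximation for this problem when the
capacity is enlarged by a factor $1+\eps$. The enlargement is necessary:
without it there is no asymptotic approximation scheme unless
P${}={}$NP~\cite{KKW}.

\paragraph*{Approach.}
The proof has two parts. Sections~\ref{sec:groups}--\ref{sec:patterns}
place nearly all jobs at nearly optimal peak, by repeating a constant
number of one-machine schedules. For this we must round the intervals
outward, which can make a departing job collide with its successor. We
avoid the collision by giving the successor's position to a similar job
that starts slightly later. This works if predecessors are rounded much
more finely than successors, and a few deletions make a bounded number of
precisions sufficient. Theorem~\ref{thm:poly} follows quickly.

The second part inserts the remaining jobs. A job of weight close to
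$\OPT$ needs a machine without another such job. Making room for it may
permute the heavy jobs among the machines in a way that we cannot control.
Section~\ref{sec:room} shows that the light jobs can follow any such
permutation, and that every machine then stays below $\frac32\OPT$ by the
size of the smallest job. Section~\ref{sec:main} enlarges this free space.
Most machines absorb the smallest jobs of a minority, which then has space
for the second smallest jobs of a smaller minority, and so on. In the end
a constant fraction of the machines holds no light jobs and takes all that
is left.

\paragraph*{Related work.}
List scheduling is optimal among deterministic online
algorithms~\cite{AzarEpstein}. On unrelated machines, offline ratios below
$2$ are hard~\cite{Armon}. For Round-UFP with uniform capacities, Kar,
Khan, and Wiese~\cite{KKW} gave an asymptotic $(2+\eps)$-approximation.

Several of our tools are borrowed. Rounding jobs that share a time point
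by their arrival and departure orders appears in~\cite{ARSW,Hwang} and in
the boxing technique of Buchsbaum et al.~\cite{Buchsbaum}. Letting a job
take the place of a neighbor in a sorted order is the idea of linear
grouping~\cite{VegaLueker}. Lemma~\ref{lem:fragile} is a known fragility
property of sparse graphs; see Dvo\v{r}\'ak~\cite{Dvorak}. The size
thresholds $1/2$ and $3/4$, and the pairing of jobs between them, also
occur in online bin stretching~\cite{Bohm}.

\section{The model}\label{sec:model}
Job $i$ has weight $w_i>0$ and interval $[a_i,b_i)$. Only the order of the
endpoints matters, so we take them to be integers in $[0,2n]$. The
\emph{slab} $t$ is the interval $[t,t+1)$, and a job is \emph{active} on
the slabs it contains. We assume $2\le r<n$, since the other cases are
trivial. Four elementary facts are used throughout.
\begin{itemize}
\item[(F1)] If at most $k$ intervals contain any slab, they can be split
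greedily into $k$ sets of pairwise disjoint intervals.
\item[(F2)] Suppose the active weight never exceeds $W$. Placing the jobs,
in order of arrival, on a currently least loaded one of $k$ machines gives
peak at most $W/k+\max_iw_i$.
\item[(F3)] Suppose each of some weighted intervals contains a slab of a
set $Z$, and their active weight is at most $x$ on every slab of $Z$. Then
it is at most $2x$ on every slab $t$, because an interval containing $t$
contains the nearest slab of $Z$ to the left or to the right.
\item[(F4)] Given points of total weight $A$ on a line and $x>0$, a greedy
scan selects at most $A/x$ of them so that every open interval without a
selected point has weight at most $x$.
\end{itemize}

We may assume that $1/\eps\ge3$ is an integer, and it suffices to prove
all bounds up to factors $1+O(\eps)$. Let $\LB$ be the larger of
$\max_iw_i$ and $1/r$ times the maximum active weight. By~(F2),
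$\LB\le\OPT\le2\LB$. We try the targets $T=(1+\nu\eps)\LB$ for
$0\le\nu\le1/\eps$, abandon a target if a step fails, and keep the best
result. It remains to treat a target $T\ge\OPT$. After scaling, we have
$\OPT\le1$.

A \emph{constant} is a computable function of $\eps$ and of the tolerances
in the statement at hand. \emph{Polynomial time} means a constant times
$N^{O(1)}$, with an absolute exponent.

\paragraph*{Types, sizes, and masses.}
A job is \emph{tiny} if $w_i\le\eps^2$. The tiny jobs form one \emph{type}
of \emph{size} $\eps+\eps^2$, and a tiny job has \emph{mass}
$\mu_i=w_i/\eps$. Every other job has mass $\mu_i=1$, and its size is
$w_i$ rounded up to a multiple of $\eps^3$; such jobs have the same type if
they have the same size. From now on we measure sizes and loads in units of
$(1+\eps)^2$. The number $K_0$ of types is a constant, and all sizes lie
in $[1/\kappa,1]$, where $\kappa=2/\eps^2$. A size is \emph{small} if it
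is at most $1/2$, and \emph{big} otherwise. A big size is \emph{huge} if
it exceeds $3/4$, and \emph{large} otherwise. Tiny jobs are small.

For a set $F$ of jobs, $\mu(F)$ is its total mass, and its \emph{width} is
the largest mass active on one slab. A \emph{lane} is a set of jobs of one
type whose load never exceeds the size of that type. A set of one type
whose width is at most an integer $k$ can be split into $k$ lanes. This
follows from~(F2) for tiny jobs and from~(F1) for the others.

A \emph{track} is a multiset of objects, each with an interval and a size,
whose active sizes sum to at most $1$ on every slab. At most $\kappa$ of
its members are active at once. A \emph{fractional schedule} consists, for
some integer $\Lambda$, of $\Lambda r$ tracks that together contain exactly
$\Lambda\mu_i$ copies of every job $i$. Each copy has mass $1/\Lambda$.

\begin{lemma}[Fractional schedule]\label{lem:fractional}
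The jobs have a fractional schedule. Hence their width is at most
$\kappa r$, and at most $r$ big jobs are active on any slab.
\end{lemma}
\begin{proof}
We compute in the units in which $\OPT\le1$. Consider one machine of an
optimal assignment, and let $\ell(t)$ be the weight of its tiny jobs on
slab $t$. The masses of these jobs form a point of the polytope given by
$0\le z_i\le1$ and
$\sum_{i\text{ active on }t}z_i\le\ceil{\ell(t)/\eps}$ for all $t$.
Interval matrices are totally unimodular, so this point is a rational
convex combination of $0/1$ points. Each of them, together with the other
jobs of the machine, is a track, since its total size on $t$ is at most
\[
 (\eps+\eps^2)\bigl(\ell(t)/\eps+1\bigr)+(1+\eps)\bigl(1-\ell(t)\bigr)
 =(1+\eps)^2 .
\]
Let $\Lambda$ be a common denominator of all coefficients.
\end{proof}

\begin{lemma}[Trimming]\label{lem:trim}
Given intervals with masses at most $1$ and a number $x\ge0$, one can
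remove in polynomial time a subset of width at most $2x+2$ so that on every
slab the active mass drops by at least $x$ or to zero.
\end{lemma}
\begin{proof}
Take an inclusion-minimal subset whose removal has this effect. Each of its
members contains a slab on which the subset has mass less than $x+1$.
Apply~(F3).
\end{proof}

\section{Few groups at every time}\label{sec:groups}
A \emph{group} is a set of jobs that are active on a common slab, and its
\emph{hull} is the union of their intervals. Halving the time line
recursively gives groups with $O(\log n)$ hulls over every slab. We need a
constant bound, and we get it by cutting some jobs into pieces. A job that
has been cut is later placed, uncut, in space reserved for the pieces of
other jobs.

\begin{lemma}[Cutting]\label{lem:cut}
Let $J$ be a set of jobs with masses at most $\tau$ and width at most $W$,
and let $u>0$. In time polynomial in the input length and $W/u$, one can
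divide $J$ into \emph{short} and \emph{long} jobs and choose disjoint
subintervals of every long job, its \emph{pieces}, each with the mass and
type of that job. The short jobs and the pieces form the \emph{cut
instance}, which is partitioned into groups with the following properties.
\begin{itemize}
\item[(a)] Every slab lies in at most $(2W/u+3)\ceil{W/u}$ hulls.
\item[(b)] Every group consists of short jobs, or of pieces that all have
the same interval.
\item[(c)] The long jobs are partitioned into a set of width at most
$4u+\tau$ and one set $J_G$ for every group $G$ of pieces. The set $J_G$
lies inside the hull of $G$ and has width at most $\mu(G)+\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
We classify the jobs in rounds $k=1,\ldots,\ceil{W/u}$. Round $k$ also
partitions the time line into intervals called \emph{$k$-cells}, which
refine the $(k-1)$-cells. The whole time line is the only $0$-cell, and
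cells of different rounds count as distinct. A job is \emph{open} until it
is classified. After round $k$, every open job will lie inside a $k$-cell.

\emph{Round $k$.} In every $(k-1)$-cell, mark the first slab $t_1$. Given
$t_j$, mark the first later slab $t_{j+1}$ of the cell, if there is one,
such that the open jobs containing both $t_j$ and $t_{j+1}$ have mass less
than $u$. Then the open jobs that contain exactly one mark become short,
with one group for each mark. Those that contain several marks become long
jobs of \emph{level} $k$. Such a job that is active on a slab $t$ contains
two consecutive marks, and they can be chosen among three pairs determined
by $t$. So the long jobs of level $k$ have width less than $3u$.

Split the $(k-1)$-cells before every mark, and let $P$ be a resulting
part. Every long job of level at most $k$ contains the first slab of some
part. If it meets $P$, it therefore contains the first slab of $P$ or the
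slab after $P$. These jobs have mass at most $2W$, and each has at most one
endpoint in the interior of $P$. By~(F4), at most $2W/u$ points split $P$
into $k$-cells $D$ such that
\begin{equation}\label{eq:cell}
 \text{the long jobs of level at most $k$ that meet $D$ but do not contain
 it have mass at most $u$.}
\end{equation}
Finally, the open jobs that contain the first slab of a $k$-cell become
short, grouped by the earliest such slab. They contain no mark, so each of
these groups lies inside one part.

By the choice of the marks, a round lowers the open mass on every slab by
at least $u$ or to zero. So all jobs get classified. A \emph{piece} of a
long job of level $k$ is a $k'$-cell inside its interval such that either
$k'=k$, or $k'>k$ and the parent cell is not inside the interval. The
pieces equal to one cell form a group. In one round, a slab lies in one
cell, in at most two hulls of groups at marks, and in at most $2W/u$ other
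hulls. This proves (a) and~(b).

\emph{Placing the long jobs.} Let $c(E)$ be the mass of the pieces equal to
the cell $E$, and put $c(E)=4u$ for the $0$-cell. We assign the long jobs
to cells, by increasing level and then by arrival. A job $i$ of level $k+1$
lies in a $k$-cell $D$. Let $\mathcal E$ consist of $D$ and its ancestors.
Every long job of level at most $k$ that contains $D$ has exactly one piece
in $\mathcal E$. If these jobs have mass $A$, then
$\sum_{E\in\mathcal E}c(E)\ge A+4u$.

Call an already assigned job a \emph{rival} of $i$ if it has level at most
$k$ and meets $D$, or has level $k+1$ and is active on slab $a_i$.
By~\eqref{eq:cell}, the rivals have mass less than $A+u+3u$. So some
$E\in\mathcal E$ holds rivals of mass less than $c(E)$, and we assign $i$
to $E$. In particular, $c(E)>0$.

Among the jobs assigned to $E$ that are active on a given slab, all others
are rivals of the one assigned last. Hence the jobs assigned to $E$ have
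width at most $c(E)+\tau$, which proves~(c).
\end{proof}

\section{Rounding the intervals}\label{sec:containers}
We next replace every group by a constant number of intervals, without
raising the peak. The following lemma is used here and in
Section~\ref{sec:patterns}; Appendix~\ref{app:tools} contains its proof.

\begin{lemma}[Small components]\label{lem:fragile}
For all positive integers $w,B$ there is a computable $L=L(w,B)$ with the
following property. The vertices of a graph whose treewidth and maximum
degree are at most $w$ can be partitioned into $B$ sets such that deleting
any one set leaves components of at most $L$ vertices.
\end{lemma}

A \emph{block} $S$ is a subset of a group whose members have one type. Its
\emph{container}, also denoted $S$, is an object of that type and size. The
interval of the container lies in the hull of the group and contains the
intervals of all members of the block.

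\begin{lemma}[Containers]\label{lem:containers}
Let $\beta>0$. Suppose that an instance has a fractional schedule and is
partitioned into groups, each of one type, with at most $M_0$ hulls over
any slab. One can compute in polynomial time a partition of every group
into a constant number of blocks, and their containers, such that members
with equal intervals share a block and the following holds. There is a list
of tracks of containers, in which $S$ has average multiplicity $x_S$, with
$rx_S\le\mu(S)$ for every block and
\[
 \sum_{S\subseteq G}\bigl(\mu(S)-rx_S\bigr)\le3\beta r
 \qquad\text{for every group }G.
\]
\end{lemma}
The rest of this section proves the lemma. Only the first step is
algorithmic.

\paragraph*{Grids.}
Put $B=\ceil{\kappa/\beta}$ and $L=L(2\kappa,B)$. For $1\le\ell\le L+1$
define the decreasing tolerances $\eta_\ell$ and the numbers $g_\ell$ by
\begin{equation}\label{eq:eta}
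 \eta_1=\frac{\beta}{\kappa M_0},\qquad
 g_\ell=\sum_{j\le\ell}\Bigl(\frac{2\kappa}{\eta_j}+2\Bigr),\qquad
 \eta_{\ell+1}=\frac{\beta}{Lg_\ell(\kappa M_0+1)} .
\end{equation}
A group has mass at most $\kappa r$. By~(F4) it has nested grids
$\Gamma_1\subseteq\cdots\subseteq\Gamma_{L+1}$ with
$|\Gamma_\ell|\le g_\ell$, each containing both ends of the hull, such that
the endpoints strictly between two consecutive points of $\Gamma_\ell$ have
mass at most $\eta_\ell r$. Let $[a_i^\ell,b_i^\ell)$ be the interval of
member $i$ rounded outward to $\Gamma_\ell$. For every slab $t$ and group
$G$,
\begin{equation}\label{eq:fuzz}
 \mu\bigl(\{i\in G:a_i^\ell\le t<a_i\}\bigr)\le\eta_\ell r,\qquad
 \mu\bigl(\{i:b_i\le t<b_i^\ell\}\bigr)\le M_0\eta_\ell r,
\end{equation}
where the second set ranges over all groups. A block consists of the
members of a group with the same interval $[a_i^{L+1},b_i^{L+1})$, and this
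is the interval of its container.

We now transform the fractional schedule in three steps. Each step deletes
copies of mass at most $\beta r$ from every group. The letters $i$ and $j$
denote copies.

\paragraph*{Deleting covered copies.}
Delete every copy $i$ whose track has a copy $j$ with $b_j\le a_i$ and
$b_i\le b_j^1$. If $i$ belongs to a group with common slab $t$, then
$b_j\le t<b_j^1$. One such $j$ accounts for at most $\kappa$ copies active
on $t$. By~\eqref{eq:fuzz}, the group loses mass at most
$\kappa M_0\eta_1r=\beta r$.

\paragraph*{Choosing a precision for every copy.}
On each track, draw an arc from $j$ to $i$ if $b_j\le a_i<b_j^1$. Then
$b_i>b_j^1$ by the previous step, so $i$ is active on slab $b_j^1$. Hence
out-degrees are at most $\kappa$.

For any slab $t$, the track has at most $\kappa$ copies $j$ with
$b_j\le t<b_j^1$. Indeed, let $j_0$ be the first of them to depart. The
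others survived the previous step, so they arrive before $b_{j_0}$ and are
active on the last slab of $j_0$. Consequently, in-degrees are at most
$\kappa$, and at most $2\kappa$ of the intervals $[a_j,b_j^1)$ contain any
slab. Our graph is a subgraph of their interval graph, so its treewidth is
less than $2\kappa$.

Apply Lemma~\ref{lem:fragile}. Replace the track by $B$ duplicates, divide
the masses of the copies by $B$, and delete a different one of the $B$ sets
from each duplicate. A group loses mass at most $\kappa r/B\le\beta r$.
Number the copies of every remaining component $1,2,\ldots$ by decreasing
arrival time, and call the number $\lambda(i)\le L$ the \emph{precision}
of $i$. Every arc from $j$ to $i$ has $\lambda(j)>\lambda(i)$.

\paragraph*{Exchanging copies.}
Give copy $i$ the \emph{deadline} $d_i=b_i^{\lambda(i)}$. Its \emph{release
time} $\rho_i$ is the largest deadline of a copy $j$ on its track with
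$b_j\le a_i$, or $0$ if there is none. A \emph{class} consists of the
copies, on all tracks, with the same group, precision, and deadline. We
allow the position of $i$ to be filled with the container of any copy $i'$
of its class that has $a_{i'}^{L+1}\ge\rho_i$. This container lies inside
$[\rho_i,d_i)$. In every class, take a maximum matching between positions
and copies, and leave the unmatched positions empty.

Two positions of a track whose original intervals are disjoint receive
disjoint containers. So containers that share a slab occupy positions whose
original intervals meet pairwise, and hence share a slab. Sizes are
unchanged, so we again have tracks. Every copy is used at most once, which
gives $rx_S\le\mu(S)$.

It remains to bound the unmatched copies in a class of precision $\ell$.
The sets of allowed copies are nested. By the defect form of Hall's
theorem, the number of unmatched copies is
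\[
 \max_t\Bigl(\bigl|\{i:\rho_i>t\}\bigr|-\bigl|\{i:a_i^{L+1}>t\}\bigr|\Bigr)
 \le\max_t\bigl|\{i:a_i^{L+1}\le t<\rho_i\}\bigr|,
\]
where $i$ ranges over the class. Fix $t$. The copies counted on the right
that have $t<a_i$ have mass at most $\eta_{L+1}r$ by~\eqref{eq:fuzz}. For
any other counted copy $i$, its track has a copy $j$ with
$b_j\le a_i\le t<d_j$. There is then an arc from $j$ to $i$, so
$\lambda(j)\ge\ell+1$ and $b_j\le t<b_j^{\ell+1}$. Out-degrees are at most
$\kappa$, so these copies $i$ have mass at most $\kappa M_0\eta_{\ell+1}r$.
A group has at most $g_\ell$ classes of precision $\ell$.
By~\eqref{eq:eta}, it loses mass at most
\[
 \sum_{\ell=1}^Lg_\ell(\kappa M_0+1)\eta_{\ell+1}r=\beta r .
\]
This completes the proof of Lemma~\ref{lem:containers}.

\section{A constant number of patterns}\label{sec:patterns}
\subsection{Shortening the list of tracks}
\begin{lemma}[Few tracks]\label{lem:few}
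Let $\beta>0$, and suppose that at most $M$ containers contain any slab.
There is a constant $q=q(\kappa,M,\beta)$ such that, for every list of
tracks of containers with average multiplicities $x_S$, some list of $q$
tracks has average multiplicities $y_S\ge x_S-\beta$.
\end{lemma}
\begin{proof}
Two containers \emph{cross} if their intervals meet and neither properly
contains the other. A container that crosses $S$ contains the first or the
last slab of $S$. So the crossing graph has degree and treewidth at most
$2M$. Apply Lemma~\ref{lem:fragile} with $B=\ceil{2\kappa/\beta}$, and put
\[
 L=L(2M,B),\qquad R=(\kappa+1)^{ML},\qquad q'=\ceil{2\kappa R/\beta}.
\]
Delete one of the $B$ sets, and call the remaining components
\emph{clusters}. We construct $q'$ tracks in which every remaining
container has average multiplicity at least $x_S-\beta/2$. Since
$x_S\le\kappa$, joining these lists for all $B$ sets proves the lemma with
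$q=Bq'$.

A cluster is \emph{above} another cluster $\mathcal D$ if one of its
intervals properly contains all intervals of $\mathcal D$. This is a strict
partial order. Two clusters that have a slab in common are comparable. To
see this, suppose that $S\notin\mathcal D$ properly contains
$S'\in\mathcal D$. A container of $\mathcal D$ that crosses $S'$ meets $S$,
does not cross $S$, and cannot contain $S$. So it is properly contained in
$S$, and by connectivity so is all of $\mathcal D$.

The clusters above $\mathcal D$ share a slab with $\mathcal D$, so they
form a chain of fewer than $M$ clusters. Let $\mathcal D^+$ be their union
with $\mathcal D$. It has at most $ML$ containers, so the given tracks have
at most $R$ different restrictions $\pi$ to $\mathcal D^+$. Let $p(\pi)$ be
the fraction of the given tracks with restriction $\pi$.

We fill the $q'$ new tracks cluster by cluster, from the top down. At
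$\mathcal D$, we \emph{designate} $\floor{q'p(\pi)}$ tracks for every $\pi$
and make $\pi$ their restriction to $\mathcal D^+$. The other tracks
receive nothing from $\mathcal D$. For a topmost cluster this is clearly
possible. Otherwise, let $\mathcal C$ be the lowest cluster above
$\mathcal D$, so that $\mathcal D^+=\mathcal C^+\cup\mathcal D$. The
extensions $\pi$ of a restriction $\pi_0$ to $\mathcal C^+$ satisfy
$\sum_\pi\floor{q'p(\pi)}\le\floor{q'p(\pi_0)}$, so the tracks designated
for $\pi_0$ suffice.

Consider the containers of a new track that are active on one slab. Their
clusters form a chain, and the track is designated at the lowest of them.
So these containers occur together on a given track, and their sizes sum to
at most $1$. Finally, rounding down lowers an average multiplicity by at
most $\kappa R/q'\le\beta/2$.
\end{proof}

\subsection{A dynamic program}
\begin{proposition}[Patterns]\label{prop:patterns}
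For every $\delta>0$ there are constants $M,q,r_0$ such that for $r\ge r_0$
one can compute the following in polynomial time:
\begin{itemize}
\item containers, at most $M$ of which contain any slab;
\item $q$ tracks of containers, called \emph{patterns}, with average
multiplicities $y_S$;
\item a partition of the jobs into a set $X$ of width at most $\delta r$
and sets $J_S$ of width at most $ry_S$, where the jobs of $J_S$ have the
type of $S$ and lie inside its interval.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:cut} to every type with $\tau=1$, $W=\kappa r$, and
$u=\delta r/(16K_0)$. At most a constant number $M_0$ of hulls contain any
slab. Replacing the copies of long jobs by their pieces shows that the cut
instance has a fractional schedule. Lemma~\ref{lem:containers} with
$\beta=\delta/(48M_0)$ gives the containers and the constant $M$. By
Lemma~\ref{lem:few} with $\beta=\delta/(16M)$, some $q$ tracks satisfy
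\begin{equation}\label{eq:deficit}
 \sum_{S\ni t}e_S\le\frac{\delta r}8\quad\text{for every slab }t,
 \qquad\text{where }e_S=\max\{0,\mu(S)-ry_S\}.
\end{equation}
We find such tracks by dynamic programming from left to right. A state on
slab $t$ lists, for every container containing $t$, its multiplicity in
each of the $q$ tracks. There are at most $(\kappa+1)^{qM}$ states. The
size bounds and~\eqref{eq:deficit} can be checked within a state, and
consecutive states must agree on their common containers.

For a block $S$ of short jobs put $J_S=S$. A block of pieces is an entire
group, and Lemma~\ref{lem:cut}(c) provides its set $J_S$. In both cases
$J_S$ has width at most $\mu(S)+1$. Apply Lemma~\ref{lem:trim} to $J_S$
with $x=e_S+1$. Let $X$ consist of the removed jobs and the long jobs that
lie in no $J_S$. Its width is at most
$(\delta r/4+4M)+(\delta r/4+K_0)$, which is at most $\delta r$ for large
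$r$.
\end{proof}

For an integer $m$, the $m$ \emph{standard tracks} are $\floor{m/q}$ copies
of every pattern, padded with empty tracks. They contain at least
\begin{equation}\label{eq:copies}
 my_S-\kappa q
\end{equation}
copies of $S$. To \emph{fill} copies of $S$ with a subset of $J_S$, trim
the subset until its width is at most the number of copies, and give each
copy one lane. If the width exceeded the number of copies by at most $x$
for every $S$, then all trimmed jobs together have width at most $M(2x+2)$.

After filling, a track consists of \emph{items}. A copy of a small
container is one item; it keeps the interval and size of the container and
carries its lane wherever it is moved. A copy of a big container is
replaced by the jobs of its lane, each of which is an item.

\subsection{Two polynomial-time algorithms}
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $\delta=\eps/(10(K_0+\kappa))$. If $r$ is bounded by a constant, use
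Hwang's scheme. Otherwise apply Proposition~\ref{prop:patterns} and fill
$r$ standard tracks. The jobs that are left over have width at most
$2\delta r$, so they fit into $K_0\ceil{2\delta r}\le\eps r$ lanes. Giving
each lane an extra machine proves~(a).

For~(b), set aside every item that meets a huge item of its track and is
not huge itself. These items have size below $1/4$, and by~(F3) their
active sizes sum to at most $1/2$ on each track. A \emph{window} is a
connected component of the interval graph of the other non-huge items of a
track. We regard it as one interval of mass $1$. On every slab, a track has
at most one active window or huge item.

Apply Lemma~\ref{lem:trim} to the windows with $x=2\delta r$. Now count the
remaining windows and all huge jobs, including those left over, that are
active on a slab. If a window remains there, the trimming has compensated
for the huge jobs left over. If not, Lemma~\ref{lem:fractional} applies. In
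both cases the count is at most $r$, so (F1) places these windows and jobs
on $r$ machines with peak at most $1$.

The other jobs left over and the items of the trimmed windows can be split
into at most $K_0\ceil{2\delta r}+\kappa(4\delta r+2)\le\eps r$ sets, each
of load at most $3/4$. Put these sets on distinct machines. On the other
machines, (F2) places the items set aside with additional load at most
$1/(2-2\eps)+1/4$.
\end{proof}

\section{Free space on every machine}\label{sec:room}
The last proof loses $1/4$ when it repacks the items that run alongside
huge jobs. The next lemma avoids this loss and even leaves free space. It
inserts additional big jobs, and it breaks tracks only at times when almost
all of them carry a huge job.

\begin{lemma}[Reassembling tracks]\label{lem:room}
Let $0<s\le1/2$ and $e\ge0$. We are given at most $m$ tracks whose items
all have size at least $s$, a set of further big items called
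\emph{loose}, and a set $Z$ of slabs. Suppose that
\begin{itemize}
\item[(i)] on every slab of $Z$, at most $m$ big items are active, loose
ones included, and at least $m-e$ tracks have an active huge item;
\item[(ii)] on every other slab, the number of tracks plus the number of
active loose items is at most $m$.
\end{itemize}
Then one can in polynomial time drop some small items, at most $8\kappa e$
of which are active on any slab, and assign all other items to $m$ machines
with peak at most $3/2-s$.
\end{lemma}
\begin{proof}
Let $z_1<\cdots<z_k$ be the slabs of $Z$. A \emph{gap} is a maximal
nonempty interval of slabs outside $Z$. A slab $z\in Z$ is \emph{regular}
for a track if the track has a huge item active on $z$. By~(i), every
$z\in Z$ is irregular for at most $e$ tracks.

The items of a track are of three kinds. Its \emph{core items} are the big
items and the small items that avoid $Z$. Its \emph{side items} are the
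small items that contain a regular slab; their size is below $1/4$. We drop
all other items. At most $\kappa e$ of those are active on any slab of $Z$.

\emph{Placing the core and loose items.} For every track, form a graph on
its core items and the gaps, joining each item to the gaps it meets. The
union of the intervals in a component is an interval. A slab in a gap lies
in exactly one component of each track. A slab of $Z$ lies in a component
only if a big item of the component is active there. By (i) and~(ii), every
slab therefore lies in at most $m$ components and loose items. Assign them
to the $m$ machines by~(F1). This gives load at most $1$.

For each gap, every track has its own \emph{host}: the machine that
received the component containing the gap. During the gap, the host so far
carries exactly the core items of that track. The \emph{host at $z_i$} is
the host for the gap that ends at $z_i$. If there is no such gap, choose
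distinct hosts arbitrarily.

\emph{Strands.} If there are no side items, we are done. So assume $s<1/4$.
Join two side items of a track if they share a regular slab, and call the
connected components \emph{strands}. A strand \emph{visits} $z\in Z$ if one
of its items is active on $z$. The visited slabs are consecutive in $Z$.
Strands have three properties.
\begin{itemize}
\item[(S1)] If a strand visits two consecutive regular slabs of its track,
then one of its items contains both.
\item[(S2)] The load of a strand is always at most $1/2-s$. Before its
first visit and after its last visit, it is at most $1/4$.
\item[(S3)] A slab of $Z$ is visited by at most one strand of a track if it
is regular for that track, and by at most two otherwise.
\end{itemize}
Property (S1) holds because the strand is connected. The side items on a
regular slab belong to one strand and have total size below $1/4$. A side
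item that is active on another slab contains the nearest regular slab to
the left or to the right. This gives~(S3). If a strand visits only one of
these two slabs, its load is below $1/4<1/2-s$. If it visits both, the
bound $1/4+1/4$ counts the item of~(S1) twice. This gives~(S2).

\emph{Placing the strands.} For $i=1,\ldots,k$, we treat the \emph{new}
strands, those whose first visit is $z_i$. No machine will get two strands
that visit the same slab. Call a track \emph{good} if one of its strands
visits $z_i$ and both $z_i$ and $z_{i-1}$ are regular for it; for $i=1$,
ignore $z_{i-1}$. The host at $z_i$ of a good track is \emph{available}
while it has no strand that visits $z_i$. Step $i$ has two phases.
\begin{enumerate}
\item Every available host whose own track has a new strand takes that
strand.
\item The remaining new strands are given to the remaining available
hosts, one each. If the hosts run out, the other new strands are dropped.
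\end{enumerate}

We claim that at most $3e$ dropped strands visit $z_i$. If step $i$ drops
nothing, all of them also visit $z_{i-1}$, and induction applies. Otherwise
the host of every good track has a strand that visits $z_i$. By~(S3), the
strands visiting $z_i$ are one for each good track, at most $2e$ from
tracks for which $z_i$ is irregular, and at most $e$ from other tracks for
which $z_{i-1}$ is irregular. This proves the claim. In total, at most
$4\kappa e$ dropped items are active on a slab of $Z$. Every dropped item
meets $Z$, so (F3) gives the bound $8\kappa e$.

\emph{Loads.} Fix a machine and a slab $t$. If at most one strand of the
machine has an item active on $t$, the load is at most $1+(1/2-s)$.
Otherwise $t$ lies in a gap between some $z_{i-1}$ and $z_i$, and there are
exactly two such strands. One has its last visit at $z_{i-1}$, and the
other is new at $z_i$. By~(S2), each has load at most $1/4$ on $t$. Since
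the machine received the new strand, it is the host of a track $j$ that is
good in step~$i$.

If the new strand belongs to $j$, then it and the core items of $j$ have
load at most $1$ together. The total is at most $5/4\le3/2-s$. If not, the
machine was available in the first phase and took nothing. So the strand of
$j$ that visits $z_i$ is not new, and it also visits $z_{i-1}$. By~(S1),
track $j$ has a side item that contains the whole gap. Hence the core items
of $j$ have load at most $1-s$ on $t$, and the total is again at most
$3/2-s$.
\end{proof}

\section{Approximation ratio \texorpdfstring{$3/2$}{3/2}}\label{sec:main}
We now prove Theorem~\ref{thm:main} for $r\ge C\log n$. This assumption
lets us choose subsets of the machines that behave like the whole on every
slab. The following standard lemma is proved in Appendix~\ref{app:tools}.

\begin{lemma}[Proportional partitions]\label{lem:sample}
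Let $V$ have $v=m_1+\cdots+m_P$ elements, and let $\mathcal A$ be a
nonempty family of subsets of $V$. One can compute in deterministic
polynomial time a partition $V_1,\ldots,V_P$ with $|V_p|=m_p$ and
\[
 \Bigl||A\cap V_p|-\frac{m_p}v|A|\Bigr|
 =O\Bigl(P\sqrt{v\log(2P|\mathcal A|)}\Bigr)
 \qquad(A\in\mathcal A,\ 1\le p\le P).
\]
\end{lemma}

\subsection{Parameters and rigid jobs}
Number the small types $1,\ldots,K$ so that their sizes satisfy
$s_1\le\cdots\le s_K\le1/2$. Set
\begin{equation}\label{eq:parameters}
 \alpha=\frac1{4\kappa},\qquad
 \theta=\frac{\alpha^{K+1}}2,\qquad
 \gamma=\frac{\theta}{100K\kappa},\qquad
 \varphi=\frac{\gamma^3\theta}{1024K},\qquad
 \delta=\frac{\gamma\varphi}4,
\end{equation}
and apply Proposition~\ref{prop:patterns} with this $\delta$. Below,
$\Delta$ stands for error terms bounded by a constant times
$\sqrt{r\log n}$. We choose $C$ last, so large that $r\ge r_0$ and each of
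these finitely many terms is at most $\delta r$.

Divide the machines into $K+2$ \emph{populations}. Population $p\ge2$ has
$m_p=\floor{\alpha^{p-1}r}$ machines, and population $1$ has the remaining
$m_1\ge r/2$. For large $C$,
\begin{equation}\label{eq:populations}
 m_p\ge\theta r\quad(p\ge1),\qquad \kappa m_p\le m_{p-1}/2\quad(p\ge2).
\end{equation}
Populations $1,\ldots,K$ will use Lemma~\ref{lem:room}. Population $K+1$
will take the small jobs that are left over, and population $K+2$ the big
ones.

Let $h(t)$ be the number of huge jobs active on slab $t$, and put
\[
 Z_0=\{t:h(t)>(1-\gamma)r\},\qquad Z=\{t:h(t)>(1-3\gamma)r\}.
\]
A big job is \emph{rigid} if it meets $Z_0$. Fewer than $\gamma r$ large
jobs are active on a slab of $Z_0$. By~(F3), the rigid large jobs have
width at most $2\gamma r$. Hence
\begin{equation}\label{eq:rigid}
 \text{at most $(1-\gamma)r$ rigid jobs are active on any slab outside $Z$.}
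\end{equation}

\subsection{Distributing the jobs}\label{sec:distribute}
By Lemma~\ref{lem:fractional} and~(F1), we can color the big jobs with $r$
colors so that the jobs of each color are disjoint. For every slab $t$,
consider the following sets of colors: those with an active huge job, those
with an active rigid job, and, for every big container $S\ni t$, those with
an active job of $J_S$. These are at most $2n(M+2)$ sets. Use
Lemma~\ref{lem:sample} to give $m_p$ colors, with their jobs, to population
$p$, so that every set is divided proportionally up to $\Delta$. At most
$m_p$ big jobs of population $p$ are active on any slab. This bound has no
error term.

Give every population $m_p$ standard tracks. Fill the small containers of
all populations together with the sets $J_S$. By~\eqref{eq:copies}, the
small jobs that remain \emph{unplaced}, including those of $X$, have width
at most $\delta r+\Delta\le2\delta r$. For $p\le K$, fill the big
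containers of population $p$ with its own jobs. Its share of $J_S$ has
width at most $m_py_S+\Delta$. So its unplaced big jobs, including those of
$X$, also have width at most $2\delta r$.

For every $p\ge2$, remove from the tracks of population $p$ the small items
of all types less than $p$. For $p>K$, these are all its small items.
By~(F1), the removed items form at most $\kappa m_p\le m_{p-1}/2$ sets of
disjoint items. Put these sets on distinct machines of population $p-1$.
Afterwards, the following holds for $p\le K$: every item on the tracks of
population $p$ has size at least $s_p$, and every machine of population $p$
has received load at most $s_p$. In population $K+1$, at most half of the
machines have received a set, each of load at most $1/2$. Population $K+2$
has received none.

\subsection{The first \texorpdfstring{$K$}{K} populations}
Fix $p\le K$. By~\eqref{eq:rigid} and the choice of the colors, on every
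slab outside $Z$ at least $\gamma m_p-\Delta$ tracks of the population have
no active rigid job. By Lemma~\ref{lem:sample}, we can select a set $U$ of
$\floor{\varphi r}$ of its tracks such that, on every slab outside $Z$, at
least $\gamma\varphi r-\Delta\ge2\delta r$ tracks of $U$ have no active
rigid job.

Remove the tracks of $U$ and drop their small items. Consider their big
jobs together with the unplaced big jobs of the population. Declare the
rigid ones loose, and \emph{send} the others to population $K+2$.

We apply Lemma~\ref{lem:room} to the remaining $m_p-|U|$ tracks, with
$m=m_p$, $s=s_p$, $e=4\gamma r$, and the set $Z$. Outside $Z$, at most
$(|U|-2\delta r)+2\delta r=|U|$ loose jobs are active, which gives~(ii). On
a slab of $Z$, at most $m_p$ big jobs are active, and at least
\[
 (1-3\gamma)m_p-\Delta-2\delta r-\varphi r\ge m_p-4\gamma r
\]
of the remaining tracks have an active huge job. This gives~(i). The lemma
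yields peak at most $3/2-s_p$. Together with the load received in
Section~\ref{sec:distribute}, population $p$ has peak at most $3/2$.

\subsection{The last two populations}
\paragraph*{Population $K+1$.}
Put the big jobs of each color of this population on a machine of their
own. It remains to place the unplaced small jobs and the dropped items.
Splitting the former into lanes and the latter by~(F1) gives at most
\[
 K\ceil{2\delta r}+K(\kappa\varphi r+32\kappa\gamma r)
 \le40K\kappa\gamma r\le m_{K+1}/2
\]
sets of load at most $1/2$. Put them on distinct machines that received no
set in Section~\ref{sec:distribute}. The peak is at most $3/2$.

\paragraph*{Population $K+2$.}
Write $m=m_{K+2}$. This population must hold the big jobs of its own $m$
colors and the jobs sent to it. The latter avoid $Z_0$, and their width is
at most
\begin{equation}\label{eq:sent}
 K(\varphi+2\delta)r\le2K\varphi r\le\gamma^3m/512 .
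\end{equation}
We make room for them by letting large jobs share machines.

Call a pair of colors \emph{light} on slab $t$ if neither color has a huge
job active on $t$. We choose $\floor{\gamma m/16}$ disjoint pairs, one at a
time. Let $c_t$ count the chosen pairs that are light on $t$. For
$t\notin Z_0$, at least $\gamma m-\Delta\ge\gamma m/2$ colors of the
population have no active huge job, and at least $3\gamma m/8$ of them are
still unused. So a uniformly random pair of unused colors is light on $t$
with probability at least $\gamma^2/8$, provided that $C$ is large. Hence
some pair multiplies $\sum_{t\notin Z_0}2^{-c_t}$ by at most
$1-\gamma^2/16$, and we choose such a pair. The sum starts at no more than
$2n$. For large $C$, we end with
\begin{equation}\label{eq:pairs}
 c_t\ge\frac{\gamma^2}{16}\floor{\frac{\gamma m}{16}}-\log_2(2n)
 \ge\frac{\gamma^3m}{512}\qquad(t\notin Z_0).
\end{equation}

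For every chosen pair, take the large jobs of its two colors and merge each
connected component of their interval graph into one interval. A merged
interval has load at most $2\cdot3/4$. Every other big job remains an
interval of its own. On any slab, an unpaired color contributes at most one
active interval, a pair at most two, and a light pair at most one.
By~\eqref{eq:sent} and~\eqref{eq:pairs}, at most $m$ intervals are active
even with the sent jobs included. So (F1) places them on the $m$ machines
with peak at most $3/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\ge C\log n$, we have assigned every job to one of the $r$ machines
in polynomial time. The peak is at most $\frac32(1+\eps)^2T$ in the
original units, and some target satisfies $\OPT\le T\le(1+\eps)\OPT$.
Dividing $\eps$ by a suitable absolute constant gives the stated ratio. For
$r<C\log n$, use Proposition~\ref{prop:few-machines} in
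Appendix~\ref{app:few}.
\end{proof}

\paragraph*{Further directions.}
We have not obtained the ratio $3/2+\eps$ in polynomial time for
$\log n/\log\log n<r<C\log n$. An algorithm with running time
$2^{O(r)}N^{O(1)}$ would close this range. The function $f$ is very large,
mainly because of the nested grids of Section~\ref{sec:containers}, and we
do not know how small it can be.

\section*{AI Usage Disclosure}
This manuscript, including its proofs, was produced by an AI system.

\appendix
\section{Two standard tools}\label{app:tools}
\begin{proof}[Proof of Lemma~\ref{lem:fragile}]
We may assume that the graph has an edge. Improving a bound
from~\cite{DingOporowski}, Wood~\cite[Theorem~1]{Wood} proved the
following. The vertices of a graph of treewidth $k\ge1$ and maximum degree
$d\ge1$ can be partitioned into bags of fewer than
$\frac52(k+1)(\frac72d-1)$ vertices so that identifying the vertices of
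each bag gives a forest. In our case the bags have at most $b=18w^2$
vertices, and the forest has maximum degree at most $bw$. Root the forest,
and partition the vertices by the depth of their bag modulo $B$. After one
set is deleted, the bags that meet a component form a subtree with fewer
than $B$ levels. So $L=b(bw)^B$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Add $V$ to $\mathcal A$. Put every element independently into $V_p$ with
probability $m_p/v$. By Hoeffding's inequality and a union bound, with
probability at least $1/2$ all numbers $|A\cap V_p|$ are within
$\sigma=O(\sqrt{v\log(2P|\mathcal A|)})$ of their means. The method of
pessimistic estimators~\cite{Raghavan} finds such a partition
deterministically. Moving at most $P\sigma$ elements then gives the parts
their exact sizes.
\end{proof}

\section{Few machines}\label{app:few}
Hwang's scheme already takes only quasi-polynomial time for $r<C\log n$.
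Lemma~\ref{lem:cut} gives the faster algorithm used in
Theorem~\ref{thm:main}. This appendix works with the original weights, and
all its constants are absolute.

\begin{proposition}\label{prop:few-machines}
There is a deterministic $3/2$-approximation with running time
$r^{O(r)}N^{O(1)}$.
\end{proposition}
\begin{proof}
With targets spaced by $\LB/4$, it suffices to reach peak $6/5$ when
$\OPT\le1$. Put
\[
 M_0=20300,\qquad \xi=\frac1{100M_0},\qquad \tau=\frac{\xi}{300M_0}.
\]
Call a job \emph{heavy} if its weight exceeds $\tau$. Apply
Lemma~\ref{lem:cut} to the other jobs, with their weights as masses, $W=r$,
and $u=r/100$. At most $M_0$ hulls contain any slab. By~(F4), every group
has a grid of $O(r)$ points, including the ends of its hull, such that the
endpoints strictly between consecutive grid points weigh at most $\xi$. A
\emph{profile} of the group is $\xi$ times a sum of at most $1/\xi$
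indicator functions of intervals with ends on the grid. A group has
$r^{O(1)}$ profiles.

We look for a machine for every heavy job, and a profile for every group
and machine, such that
\begin{itemize}
\item[(1)] on every machine and slab, the heavy jobs and profiles sum to at
most $1.02$;
\item[(2)] every group can be assigned fractionally to the machines without
exceeding its profiles.
\end{itemize}
Such a choice exists. Take an optimal assignment and let the pieces follow
their jobs. The load of a group on a machine increases up to the common
slab and decreases afterwards. For $0\le a<1/\xi$, the set where it exceeds
$a\xi$ is therefore an interval. Rounding these intervals outward to the
grid gives a profile that dominates the load and exceeds it by at most
$2\xi$. Since $2\xi M_0=0.02$, both conditions hold.

A dynamic program over the slabs finds such a choice. Its state holds the
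machines of the at most $r/\tau$ active heavy jobs and the at most $M_0r$
profiles of the groups whose hull contains the slab. So there are
$r^{O(r)}$ states. Condition~(2) is a linear program for each group.

Consider this program for a group of short jobs. On every maximal interval
where a profile is constant, only the slab nearest to the common slab needs
a constraint. This leaves at most $3r/\xi$ capacity constraints. A vertex
solution thus splits at most $3r/\xi$ jobs. We set those aside and assign
the others as the solution does.

For a group $G$ of pieces, the solution gives machine $j$ a weight $c_j$
throughout the hull, and $\sum_jc_j=\mu(G)$. Assign the jobs of $J_G$ in
order of arrival, each to a machine that minimizes its current load from
$J_G$ minus $c_j$. Since $J_G$ has width at most $\mu(G)+\tau$, this load
never exceeds $c_j+2\tau$.

The jobs set aside and the remaining long jobs have active weight at most
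$3M_0r\tau/\xi+4u+\tau\le0.06r$. Place them by~(F2). The peak is at most
$1.02+2M_0\tau+0.06+\tau<6/5$.
\end{proof}

\section{The lower bound for many machines}\label{app:hardness}
The bound $3/2$ is due to ARSW~\cite[Theorem~5.1]{ARSW}. We include a short
reduction to confirm that it holds in the range where
Theorem~\ref{thm:main} runs in polynomial time.

\begin{proposition}
It is NP-hard to distinguish $\OPT=2$ from $\OPT\ge3$, even if all weights
are $1$ or $2$ and $r\ge n/2$.
\end{proposition}
\begin{proof}
It is NP-hard to decide whether given arcs of a circle can be colored with
$k$ colors so that intersecting arcs differ~\cite{GJMP}. Choose a point
that is no endpoint. We may assume that at most $k$ arcs contain it and,
after adding very short arcs, that exactly $k$ do. Cut the circle there to
obtain $[0,\ell)$. The $j$th arc through the point becomes two halves
$[0,b_j)$ and $[a_j,\ell)$, which we extend to $[-j,b_j)$ and
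$[a_j,\ell+j)$. These halves and all other arcs are jobs of weight $1$. For
$1\le j\le k$, add a job $H_j$ of weight $1$ on $[-j,\ell+j)$, and jobs of
weight $2$ on $[-k-1,-j)$ and $[\ell+j,\ell+k+1)$.

Consider an assignment of peak $2$ to $k$ machines. All machines are full
on $[-k-1,0)$. So the two jobs arriving at time $-j$ both go to the machine
vacated at that time. Symmetrically, the two jobs departing at time
$\ell+j$ share a machine. Thus the jobs $H_j$ are on distinct machines,
each with both halves of the $j$th arc. They leave capacity $1$ on
$[0,\ell)$, so the machines give a proper coloring. Conversely, a proper
coloring gives an assignment of peak $2$ in the same way. Peaks are
integers, so without a coloring $\OPT\ge3$.

Finally, add as many new machines as there are jobs, and equally many jobs
of weight $2$ that span the whole time line. This does not change whether
peak $2$ is possible, and it makes $r\ge n/2$.
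\end{proof}

\end{document}
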